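\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb, enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\lfloor \delta(G)/2 \rfloor}

\title{A short proof of the optimal Hamilton packing theorem for sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, elementary proof of a theorem of Krivelevich and Samotij: for $\log n/n \le p \le n^{-1+\eps}$, the random graph $G \sim G(n,p)$ asymptotically almost surely has $\half$ edge-disjoint Hamilton cycles. The proof works with $\eps = 10^{-3}$.
\end{abstract}

\section{Introduction}

In a random graph, the only typical obstacle to Hamiltonicity is a vertex of small degree. Building on the work of P\'osa~\cite{Po}, Koml\'os and Szemer\'edi~\cite{KoSz} and Bollob\'as~\cite{Bo} showed that $G(n,p)$ is Hamiltonian asymptotically almost surely (a.a.s.) as soon as its minimum degree is a.a.s.\ at least two. Frieze and Krivelevich~\cite{FrKr} conjectured that the same principle governs packings: for every $p$, the graph $G \sim G(n,p)$ should a.a.s.\ have $\half$ edge-disjoint Hamilton cycles, the most that its minimum degree allows.

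Bollob\'as and Frieze~\cite{BoFr} had proved this when the minimum degree is bounded. The case $p = (1+o(1))\log n/n$ was treated in~\cite{FrKr}, and Ben-Shimon, Krivelevich, and Sudakov~\cite{BeKrSu} reached $p \le 1.02\log n/n$. Knox, K\"uhn, and Osthus~\cite{KnKuOs} dealt with $\log^{50} n/n \le p \le 1 - n^{-1/4}\log^9 n$, and K\"uhn and Osthus~\cite{KuOs} with still larger $p$. The remaining range is covered by the following theorem of Krivelevich and Samotij.

\begin{thm}[\cite{KrSa}]
\label{thm:main}
There is a constant $\eps > 0$ such that, whenever $\log n/n \le p(n) \le n^{-1+\eps}$, the graph $G \sim G(n,p)$ a.a.s.\ has $\half$ edge-disjoint Hamilton cycles.
\end{thm}

More recently, Ferber and Mond~\cite{FeMo} proved a directed analogue for $p \ge \log^{15} n/n$, and Dragani\'c and Krivelevich~\cite{DrKr} completed the solution of the dual covering problem. As far as we know, however, the original argument has remained the only proof of Theorem~\ref{thm:main} in its whole range.

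In this paper we give a much shorter proof, with $\eps = 10^{-3}$ (the value suggested in~\cite{KrSa} is about $10^{-5}$). Apart from elementary probability, it uses only Chernoff's inequality, the max-flow min-cut theorem, and K\H{o}nig's edge-coloring theorem.

The general plan is that of~\cite{KrSa}: find an approximate packing, show that the unused edges form an expander, and finish with rotations and a few fresh random edges. Three changes remove most of the work.

First, we do not build the cycles one at a time by merging paths. We take $k$ Hamilton cycles of the \emph{complete} graph, possibly overlapping, that cover as many edges of $G$ as possible, and we track only the amount by which this number falls short of $kn$. A single application of P\'osa's lemma shows that many pairs of vertices would reduce this deficiency if added to $G$. No extension step or case analysis is needed.

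Second, we hold back only $o(n)$ random edges. These are too few to change the minimum degree, so vertices of small degree need no separate exposure. It also suffices to call a degree small when it exceeds a typical upper bound on $\delta(G)$ by at most a constant, and such degrees can be handled by very crude estimates.

Third, the approximate packing comes from one flow in one bipartite graph. This replaces the recursive bisection and the construction of regular subgraphs in~\cite{KrSa}. Here we borrow a device used for random digraphs by Ferber and Mond~\cite{FeMo} and by Ferber, Sales, and Shurman~\cite{FeSaSh}: relabeling one side of a random bipartite graph at random turns each perfect matching into a uniform permutation, which has few cycles. A related symmetry argument already appears in~\cite{KrSa}.

Section~\ref{sec:prelim} contains the auxiliary facts on degrees, matchings, and rotations. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, which opens with an outline.

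\section{Preliminaries}
\label{sec:prelim}

\subsection{Notation}

Unless stated otherwise, graphs have vertex set $V = \{1, \ldots, n\}$, and $n$ is sufficiently large. For $U \subseteq V$, we write $e_G(U)$ for the number of edges of $G$ inside $U$, and $N_G(U)$ for the set of vertices outside $U$ with a neighbor in $U$. The number of edges between disjoint sets $X$ and $Y$ is $e(X,Y)$. The graph $G \setminus \Gamma$ has edge set $E(G) \setminus E(\Gamma)$. Logarithms are natural. Throughout,
\[
\eps = 10^{-3} \qquad \text{and} \qquad m = n^{1-3\eps}.
\]
In all lemmas about $G(n,p)$ we write
\[
d = np \qquad \text{and} \qquad \eta = \frac12 \sqrt{\frac{\log n}{d}},
\]
and we assume that
\begin{equation}
\label{eq:range}
\log n - 1 \le d \le n^{\eps}.
\end{equation}
In particular, $\eta \le 0.6$.

\subsection{Large deviations}

We need only the lower tail in Chernoff's inequality; see~\cite[Theorem~2.1]{JaLuRu}.

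\begin{lemma}
\label{lemma:chernoff}
If $Z$ is a binomial random variable with mean $\mu$ and $0 < \theta < 1$, then $\Pr(Z < (1-\theta)\mu) \le \exp(-\theta^2\mu/2)$.
\end{lemma}

\subsection{The minimum degree}

Let $G \sim G(n,p)$, and put
\[
b(j) = \Pr(\Bin(n-1,p) = j) \qquad \text{and} \qquad B(j) = b(0) + \ldots + b(j).
\]
If $W$ is a set of at most five vertices and $u, v \in W$ are distinct, then for every outcome of $G[W]$,
\begin{equation}
\label{eq:two}
\Pr\big(\deg u \le j \text{ and } \deg v \le j \;\big|\; G[W]\big) \le (1+o(1))B(j)^2.
\end{equation}
Indeed, the numbers of neighbors of $u$ and of $v$ outside $W$ are independent of each other and of $G[W]$, and each is at most $j$ with probability at most $B(j)/(1-p)^4$.

As in~\cite{KrSa}, we locate the minimum degree by comparing consecutive values of $b$.

\begin{lemma}
\label{lemma:degree}
Assume~\eqref{eq:range}. There is an integer $t$ such that
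\begin{enumerate}[(i)]
\item $t \le (1-\eta)d$,
\item $B(t+20) \le n^{-0.9}$, and
\item a.a.s.\ $\delta(G(n,p)) \le t$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $1 \le j \le n-1$,
\begin{equation}
\label{eq:ratio}
\frac{b(j-1)}{b(j)} = \frac{j(1-p)}{(n-j)p} \ge (1-p)\frac{j}{d}.
\end{equation}
The equality shows that $b$ is largest at $\lfloor d \rfloor$. Since $B(\lfloor 2d \rfloor) \ge 1/2$ by Markov's inequality, $b(\lfloor d \rfloor) \ge 1/(4d+2)$. Let $j_0 = \lfloor (1-\eta)d \rfloor$. For $j > j_0$, the ratio~\eqref{eq:ratio} is at least $(1-p)(1-\eta) \ge e^{-2(p+\eta)}$. As $2\eta^2 d = \frac12\log n$, we get
\[
b(j_0) \ge \frac{e^{-2(p+\eta)(\eta d+1)}}{4d+2} = \Omega\big(n^{-1/2-\eps}\big).
\]
We may therefore define $t$ as the least integer with $b(t) \ge \log n/n$, and (i) holds.

We have $t \ge 1$, because $b(0) \le e^{-(n-1)p} = O(1/n)$. By~\eqref{eq:ratio}, $b(j) \le 2d \cdot b(j-1)$ for all $j \ge 1$. The minimality of $t$ now gives $b(j) \le (2d)^{21}\log n/n$ for all $j \le t+20$, so
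\[
B(t+20) \le (d+21)(2d)^{21}\frac{\log n}{n} \le n^{-0.9}.
\]

For (iii), let $Z$ count the vertices of degree at most $t$. Then $\Ex Z = nB(t) \ge \log n$, and $\Ex Z^2 \le \Ex Z + (1+o(1))(\Ex Z)^2$ by~\eqref{eq:two}. Hence $\Pr(Z > 0) \ge (\Ex Z)^2/\Ex Z^2 = 1-o(1)$.
\end{proof}

\subsection{Matchings in bipartite graphs}

The next lemma is a defect version of the usual flow criterion for a regular spanning subgraph. Allowing a defect spares us any assumption about small sets.

\begin{lemma}
\label{lemma:flow}
Let $F$ be a bipartite graph with classes $V_1$ and $V_2$ of size $n$, let $K$ be a positive integer, and let $s \ge 0$. Suppose that $e(X,Y) \ge K|X||Y|/n$ for all $X \subseteq V_1$ and $Y \subseteq V_2$ with $|X|+|Y| > n+s$. Then $F$ has $K$ edge-disjoint matchings with at least $K(n-s)$ edges in total.
\end{lemma}

\begin{proof}
Direct the edges of $F$ from $V_1$ to $V_2$ and give them capacity $1$. Add arcs of capacity $K$ from a source to each vertex of $V_1$, and from each vertex of $V_2$ to a sink. Given a cut, let $X$ be the part of $V_1$ on the source side and $Y$ the part of $V_2$ on the sink side, and let $x$ and $y$ be their sizes. The capacity of the cut is $K(2n-x-y) + e(X,Y)$. If $x+y \le n+s$, this is at least $K(n-s)$. Otherwise it is at least
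\[
K\Big(2n-x-y+\frac{xy}{n}\Big) = Kn + \frac{K}{n}(n-x)(n-y) \ge Kn.
\]
By the max-flow min-cut theorem there is an integer flow of value at least $K(n-s)$. It gives a subgraph of $F$ with at least that many edges and maximum degree at most $K$. By K\H{o}nig's theorem, every bipartite graph of maximum degree at most $K$ splits into $K$ matchings.
\end{proof}

\subsection{Rotations and expanders}

\begin{dfn}
A graph $H$ is an \emph{$(m,2)$-expander} if $|N_H(U)| \ge 2|U|$ whenever $|U| \le m$.
\end{dfn}

We use P\'osa's lemma only for Hamilton paths, and recall its proof for completeness.

\begin{lemma}[P\'osa~\cite{Po}]
\label{lemma:posa}
If an $(m,2)$-expander $H$ has a Hamilton path, then at least $m^2/2$ pairs of vertices are joined by a Hamilton path of $H$.
\end{lemma}

\begin{proof}
Let $P = v_1 \ldots v_n$ be a Hamilton path. If $v_1 \ldots yz \ldots x$ is a Hamilton path and $xy \in E(H)$, then replacing $yz$ by $xy$ gives a Hamilton path from $v_1$ to $z$ (we allow $z = x$). Call this a rotation. Let $R$ be the set of last vertices of the paths obtainable from $P$ by sequences of rotations; thus $v_n \in R$.

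We claim that every $y \in N_H(R)$ is adjacent on $P$ to a vertex of $R$. Suppose not. Each edge deleted by a rotation meets $R$, so $y$ has the same neighbors on all of our paths. Take a path that ends at a neighbor $x \in R$ of $y$. Rotating it with $xy$ puts the successor of $y$ into $R$, a contradiction.

Since $v_n$ has only one neighbor on $P$, we get $|N_H(R)| < 2|R|$, and so $|R| > m$. The same argument applies to a Hamilton path starting at any $x \in R$. This yields more than $m^2$ ordered pairs of endpoints.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

\subsection{Outline}

The proof rests on two definitions.

\begin{dfn}
For an integer $k \ge 0$, the \emph{$k$-deficiency} of a graph $G$ is
\[
\Phi_k(G) = kn - \max \big| E(G) \cap \big(E(C_1) \cup \ldots \cup E(C_k)\big) \big|,
\]
where the maximum is over all Hamilton cycles $C_1, \ldots, C_k$ of the complete graph on $V$, not necessarily edge-disjoint.
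\end{dfn}

Thus $\Phi_k(G)$ is a nonnegative integer, and it is zero exactly when $G$ has $k$ edge-disjoint Hamilton cycles. Adding edges to $G$ cannot increase it. Also $\Phi_k(G) \le \Phi_{k+1}(G)$, since discarding a cycle uncovers at most $n$ edges.

\begin{dfn}
A graph $G$ is \emph{$k$-robust} if $G \setminus \Gamma$ is an $(m,2)$-expander for every graph $\Gamma$ on $V$ with $\Delta(\Gamma) \le 2k-2$.
\end{dfn}

This property is preserved when edges are added to $G$. We expose all but $o(n)$ edges of the random graph in a first round, and argue in two parts.

\medskip
\noindent
{\bf Part I.} In Section~\ref{sec:first} we show that a.a.s.\ the first-round graph $G_0$ is $k$-robust and satisfies $\Phi_k(G_0) \le n^{1-9\eps}$, where $k = \lfloor \delta(G_0)/2 \rfloor$.

\medskip
\noindent
{\bf Part II.} In Section~\ref{sec:second} we show that a positive deficiency of such a graph can be reduced by adding any one of $\Omega(m^2)$ edges. The remaining random edges then bring the deficiency to zero without changing the minimum degree.

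\subsection{The first round}
\label{sec:first}

Throughout this subsection $G \sim G(n,p)$, where $p$ satisfies~\eqref{eq:range}, and $t$ is given by Lemma~\ref{lemma:degree}.

\subsubsection{Small degrees and small sets}

As is customary (see, e.g., \cite{BoFr, KrSa}), expansion will follow from two facts: vertices of small degree are far apart, and small sets are sparse. Let
\[
S = \{v \in V \colon \deg_G(v) \le t+20\}.
\]

\begin{lemma}
\label{lemma:typical}
A.a.s.\ the following hold.
\begin{enumerate}[(i)]
\item Any two distinct vertices of $S$ are at distance at least $5$ in $G$.
\item Every nonempty set $A$ of at most $4m$ vertices has $e_G(A) < 2|A|$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:two} and Lemma~\ref{lemma:degree}(ii), the expected number of paths of length between $1$ and $4$ with both ends in $S$ is at most
\[
(1+o(1))\sum_{\ell=1}^4 n^{\ell+1}p^\ell \cdot n^{-1.8} = O\big(d^4 n^{-0.8}\big) = o(1).
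\]
For $1 \le a \le 4m$, the expected number of $a$-element sets spanning at least $2a$ edges is at most
\[
\binom{n}{a}\binom{\binom{a}{2}}{2a}p^{2a} \le \Big(\frac{en}{a}\Big)^a \Big(\frac{eap}{4}\Big)^{2a} \le \Big(\frac{2ad^2}{n}\Big)^a \le \big(8n^{-\eps}\big)^a.
\]
The sum of these bounds is $o(1)$.
\end{proof}

\subsubsection{Expansion after deleting edges}

\begin{lemma}
\label{lemma:robust}
A.a.s.\ $G$ is $\half$-robust.
\end{lemma}

\begin{proof}
Assume that $\delta(G) \le t$ and that both conclusions of Lemma~\ref{lemma:typical} hold. Let $\Delta(\Gamma) \le \delta(G)-2$ and $H = G \setminus \Gamma$. In $H$, every vertex has degree at least $2$, and every vertex outside $S$ has degree at least $(t+21)-(t-2) = 23$.

Suppose that $|U| \le m$ and that $W = U \cup N_H(U)$ has fewer than $3|U|$ elements. For each $v \in U \cap S$, form a triple consisting of $v$ and two of its neighbors in $H$. By Lemma~\ref{lemma:typical}(i), these triples are disjoint, and no vertex has neighbors in two of them. Let $T \subseteq W$ be their union and let $U' = U \setminus S$. Then
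\[
|W \setminus T| < 3|U| - 3|U \cap S| = 3|U'|.
\]
Hence $U'$ is nonempty, and $A = U' \cup (W \setminus T)$ satisfies $|A| < 4|U'| \le 4m$. Each vertex of $U'$ has at least $23$ neighbors in $W$, at most $3$ of which lie in $T$. Therefore $e_G(A) \ge 20|U'|/2 > 2|A|$, contradicting Lemma~\ref{lemma:typical}(ii).
\end{proof}

\subsubsection{Bounding the deficiency}

\begin{lemma}
\label{lemma:start}
A.a.s.\ $\Phi_{\half}(G) \le n^{1-9\eps}$.
\end{lemma}

\begin{proof}
Let $K = \lfloor (1-\eta)d/2 \rfloor$. By Lemma~\ref{lemma:degree}, a.a.s.\ $\half \le K$, so it suffices to bound $\Phi_K(G)$.

We generate $G$ using the device of~\cite{FeMo, FeSaSh}. Define $q \in [0,1]$ by $(1-q)^2 = 1-p$, so that $p/2 \le q \le p$. Let $F \subseteq V \times V$ contain each ordered pair independently with probability $q$, and let $\sigma$ be a uniformly random permutation of $V$, independent of $F$. The digraph
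\[
D = \{(u,\sigma(v)) \colon (u,v) \in F\}
\]
also contains each ordered pair independently with probability $q$. Discarding its loops and ignoring directions and multiplicities gives $G \sim G(n,p)$.

View $F$ as a bipartite graph between two copies of $V$. We claim that it a.a.s.\ satisfies the hypothesis of Lemma~\ref{lemma:flow} with $s = n^{1-10\eps} = n^{0.99}$. Consider sets $X$ and $Y$ of sizes $x$ and $y$ with $x+y > n+s$, where by symmetry $x \le y$. Then $x > s$, $y > n/2$, and $n-y < x$. Since $K/n \le (1-\eta)q$ and $qy \ge d/4$, Lemma~\ref{lemma:chernoff} gives
\[
\Pr\big(e(X,Y) < Kxy/n\big) \le e^{-\eta^2 qxy/2} \le e^{-\eta^2 dx/8} = n^{-x/32}.
\]
Both $X$ and the complement of $Y$ have at most $x$ elements. For a given $x$, the number of pairs $(X,Y)$ is thus at most $(en/x)^{2x} \le (e^2n^{1/50})^x$. The claim follows, as
\[
2\sum_{x \ge 1}\big(e^2 n^{1/50-1/32}\big)^x = o(1).
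\]

So a.a.s.\ $F$ has edge-disjoint matchings $M_1, \ldots, M_K$ with at least $K(n-s)$ edges in total. Extend each $M_i$ arbitrarily to a permutation $\pi_i$ of $V$, so that $\pi_i(u) = v$ for all $(u,v) \in M_i$. We make these choices without looking at $\sigma$. Given $F$, each $\sigma \circ \pi_i$ is then a uniformly random permutation, and its expected number of cycles is $1 + \frac12 + \ldots + \frac1n \le 1+\log n$. Let $c$ be the total number of cycles in these $K$ permutations. Let $c'$ be the number of pairs of distinct vertices joined in both directions in $D$, and note that $\Ex c' \le n^2q^2 \le d^2$. By Markov's inequality, a.a.s.\ $c+c' \le \sqrt n$.

For each $i$, the arcs $(u,\sigma(\pi_i(u)))$ form disjoint directed cycles covering $V$, possibly of length $1$ or $2$. Delete one arc from each cycle, ignore directions, and link the resulting paths into a Hamilton cycle $C_i$ of the complete graph. The edges of $M_1, \ldots, M_K$ correspond to at least $K(n-s)$ distinct arcs of $D$. At most $c$ of these arcs were deleted, including all the loops. Each of the others gives an edge of $G$ in some $C_i$, and at most $c'$ edges arise twice in this way. Since $K \le n^\eps/2$, we conclude that
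\[
\Phi_K(G) \le Ks + c + c' \le n^{1-9\eps}. \qedhere
\]
\end{proof}

\subsection{Reducing the deficiency to zero}
\label{sec:second}

The following deterministic lemma is the key step.

\begin{lemma}
\label{lemma:boost}
If $G$ is $k$-robust and $\Phi_k(G) > 0$, then at least $m^2/2-kn$ pairs $uv$ satisfy $\Phi_k(G+uv) < \Phi_k(G)$.
\end{lemma}

\begin{proof}
Let $C_1, \ldots, C_k$ attain the maximum in the definition of $\Phi_k(G)$. As $\Phi_k(G) > 0$, one of these cycles, say $C_1$, has an edge $f$ that is missing from $G$ or belongs to another of the cycles. Put
\[
\Gamma = C_2 \cup \ldots \cup C_k \qquad \text{and} \qquad H = G \setminus \Gamma.
\]
Let $\ell$ be the number of edges of $C_1$ outside $H$; one of them is $f$.

Since $\Delta(\Gamma) \le 2k-2$, the graph $H$ is an $(m,2)$-expander. So is $H \cup (C_1-f)$, which contains the Hamilton path $C_1-f$. By Lemma~\ref{lemma:posa}, at least $m^2/2-kn$ pairs $uv \notin E(\Gamma)$ are joined by a Hamilton path $P$ of $H \cup (C_1-f)$.

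Any such $P$ has at most $\ell-1$ edges outside $H$. The Hamilton cycle $P+uv$ therefore has at least $n-\ell+1$ edges in $(G+uv) \setminus \Gamma$, whereas $C_1$ has only $n-\ell$ edges in $G \setminus \Gamma$. Replacing $C_1$ by $P+uv$ shows that $\Phi_k(G+uv) < \Phi_k(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $r = \lceil n^{1-9\eps} \rceil$ and $\rho = n^{-2+7\eps}$, and note that $nr\rho = o(1)$. Define $p_0$ by $1-p = (1-p_0)(1-\rho)^r$. Then $p-r\rho \le p_0 \le p$, so $p_0$ satisfies~\eqref{eq:range}. Take independent graphs $G_0 \sim G(n,p_0)$ and $R_1, \ldots, R_r \sim G(n,\rho)$, and let $G_i = G_{i-1} \cup R_i$. Then $G = G_r$ has distribution $G(n,p)$.

Expose $G_0$ and put $k = \lfloor \delta(G_0)/2 \rfloor$. By Lemmas~\ref{lemma:degree}, \ref{lemma:robust}, and~\ref{lemma:start}, a.a.s.\ $k \le n^\eps$, the graph $G_0$ is $k$-robust, and $\Phi_k(G_0) \le r$. Fix such a $G_0$, together with a vertex of minimum degree in it. The probability that some $R_i$ has an edge at this vertex is at most $nr\rho = o(1)$. Hence a.a.s.\ $\delta(G) = \delta(G_0)$, and then $k = \half$.

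Now expose $R_1, \ldots, R_r$ in turn. Every $G_{i-1}$ is $k$-robust, as it contains $G_0$. If $\Phi_k(G_{i-1}) > 0$, then Lemma~\ref{lemma:boost} provides at least $m^2/3$ pairs, any one of which reduces the deficiency. The probability that $R_i$ contains none of them is at most
\[
\exp(-\rho m^2/3) = \exp(-n^\eps/3) = o(1/r).
\]
Thus a.a.s.\ the deficiency drops in every round until it reaches zero. Since it starts at $r$ or less, $\Phi_k(G) = 0$, which means that $G$ has $k = \half$ edge-disjoint Hamilton cycles.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BeKrSu}
S.~Ben-Shimon, M.~Krivelevich, and B.~Sudakov, \emph{On the resilience of Hamiltonicity and optimal packing of Hamilton cycles in random graphs}, SIAM J. Discrete Math. \textbf{25} (2011), 1176--1193.

\bibitem{Bo}
B.~Bollob\'as, \emph{The evolution of sparse graphs}, Graph Theory and Combinatorics (Cambridge, 1983), Academic Press, 1984, 35--57.

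\bibitem{BoFr}
B.~Bollob\'as and A.~Frieze, \emph{On matchings and Hamiltonian cycles in random graphs}, Random Graphs '83, North-Holland Math. Stud. \textbf{118}, 1985, 23--46.

\bibitem{DrKr}
N.~Dragani\'c and M.~Krivelevich, \emph{Efficient Hamilton covers and linear arboricity of random graphs}, arXiv:2607.14881.

\bibitem{FeMo}
A.~Ferber and A.~Mond, \emph{Minimum degree edge-disjoint Hamilton cycles in random directed graphs}, arXiv:2502.01631.

\bibitem{FeSaSh}
A.~Ferber, M.~Sales, and M.~Shurman, \emph{Covering random digraphs with Hamilton cycles}, arXiv:2410.12964.

\bibitem{FrKr}
A.~Frieze and M.~Krivelevich, \emph{On two Hamilton cycle problems in random graphs}, Israel J. Math. \textbf{166} (2008), 221--234.

\bibitem{JaLuRu}
S.~Janson, T.~{\L}uczak, and A.~Ruci\'nski, \emph{Random Graphs}, Wiley, 2000.

\bibitem{KnKuOs}
F.~Knox, D.~K\"uhn, and D.~Osthus, \emph{Edge-disjoint Hamilton cycles in random graphs}, Random Structures Algorithms \textbf{46} (2015), 397--445.

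\bibitem{KoSz}
J.~Koml\'os and E.~Szemer\'edi, \emph{Limit distribution for the existence of Hamiltonian cycles in a random graph}, Discrete Math. \textbf{43} (1983), 55--63.

\bibitem{KrSa}
M.~Krivelevich and W.~Samotij, \emph{Optimal packings of Hamilton cycles in sparse random graphs}, SIAM J. Discrete Math. \textbf{26} (2012), 964--982; arXiv:1109.5341.

\bibitem{KuOs}
D.~K\"uhn and D.~Osthus, \emph{Hamilton decompositions of regular expanders: applications}, J. Combin. Theory Ser. B \textbf{104} (2014), 1--27.

\bibitem{Po}
L.~P\'osa, \emph{Hamiltonian circuits in random graphs}, Discrete Math. \textbf{14} (1976), 359--364.

\end{thebibliography}

\end{document}
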